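\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IC}{\mathbb C}
\newcommand{\IF}{\mathbb F}
\newcommand{\IP}{\mathbb P}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\K}{\mathrm K}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\id}{\mathrm{id}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Proj}{Proj}

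\title{Terminalizations of induced symplectic quotients via torsion points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bertini, Grossi, Mauri and Mazzon classified the terminalizations of quotients of Hilbert schemes of K3 surfaces and of generalized Kummer varieties by induced symplectic groups. We give a short proof that uses neither a computer nor the classification of symplectic groups of K3 surfaces. For Kummer fourfolds, the singularities are found for all groups at once by counting points of order $2$ and $3$ on an abelian fourfold, and the local models are glued by a single Proj. For Hilbert squares, smoothness is decided by looking at two subschemes of length two.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Irreducible symplectic varieties from finite quotients}
Irreducible symplectic varieties form one of the three kinds of factors in the Beauville--Bogomolov decomposition, and few ways of building them are known. One of these, due to Fujiki \cite{Fuj83} and developed in \cite{FM,Men}, is to divide a symplectic manifold by a finite group and then terminalize. Bertini, Grossi, Mauri and Mazzon \cite{BGMM} worked out this construction for Beauville's two series of manifolds and for the groups that come from the underlying surface. The aim of this note is to prove their classification by a more direct route.

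\subsection{Classification results}
Let $X$ be $S^{[n]}$ or $\K_n(A)$ with $n\geq2$, where $S$ is a projective K3 surface and $A$ is an abelian surface. Let $G$ be a finite group of induced symplectic automorphisms of $X$, and let $Y\to X/G$ be a terminalization. As in \cite[Section 1.2]{BGMM}, terminalizations are taken projective and $\IQ$-factorial. An automorphism is a \emph{reflection} if its fixed locus has a component of codimension $2$, called a \emph{mirror}. Further notation is in Section~\ref{sec:notation}. All statements in this subsection are due to \cite{BGMM}.

\begin{theorem}[Reflections, \textit{cf.} Section~\ref{sec:reflections}]\label{thm:reflections}
The quotient $X/G$ has strictly canonical singularities if and only if $G$ contains a reflection. The induced reflections are exactly
\begin{itemize}
\item the involutions of $S^{[2]}$ and of $\K_2(A)$,
\item the automorphisms $\tau_\alpha T$ of $\K_2(A)$ with $T$ linear of order $3$ and $T\alpha=\alpha$,
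\item the involutions $\tau_\alpha(-1)$ of $\K_3(A)$ with $2\alpha=0$.
\end{itemize}
Outside the dissident locus, $Y$ is the blowup of the reduced singular locus of $X/G$.
\end{theorem}

\begin{theorem}[Topological invariants, \textit{cf.} Section~\ref{sec:betti}]\label{thm:topology}
Let $N\subseteq G$ be generated by the reflections, and let $c$ be the number of conjugacy classes of reflections in $G$. Then
\[
\pi_1(Y^{\reg})\simeq G/N,\qquad b_2(Y)=\dim H^2(X,\IQ)^G+c,\qquad IH^3(Y,\IQ)\simeq H^3(X,\IQ)^G.
\]
Moreover $c=N_2+2N_3-\epsilon$. Here $N_i$ counts the components of the singular locus of $X/G$ of transversal type $A_{i-1}$, while $\epsilon=1$ if $X=\K_2(A)$ and $G_\circ\simeq BD_{12}$, and $\epsilon=0$ otherwise.
\end{theorem}

Section~\ref{sec:explicit} makes $b_2$ and $\pi_1$ explicit for every $G$. The long tables of \cite[Theorem 1.7]{BGMM} list the values of these formulas group by group. We neither use nor reprint that enumeration.

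\begin{theorem}[Kummer fourfolds, \textit{cf.} Sections~\ref{sec:fourfolds} and~\ref{sec:birational4}]\label{thm:fourfolds}
Let $X=\K_2(A)$ and $G\neq1$. Then $Y^{\reg}$ is simply connected if and only if $G$ is conjugate to $H\rtimes G_\circ$, where either $G_\circ$ is $C_2$, $C_6$ or $BT_{24}$, or $G_\circ=C_3$ fixes $H$ pointwise. In that case:
\begin{enumerate}
\item The singular locus of $Y$ consists of $a_k$ points of type $\frac1k(1,-1,1,-1)$ for $k=2,3,4$. We have $b_3(Y)=0$, and the other invariants are those of Table~\ref{table:main}.
\item If $G_\circ$ is $C_3$ or $C_6$, then $Y$ is deformation equivalent to the Fujiki variety in the table.
\item If $-1\in G_\circ$, replacing $(A,H)$ by $(A/H,A[3]/H)$ preserves the deformation type of $Y$. This exchanges the two cases in each row that has two.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\caption{Kummer fourfolds. Here $h=|H|$, and $b=|H^T|$ for $T\in G_\circ$ of order $3$.}\label{table:main}
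\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|ccc|cccc|c}
$G_\circ$&$h$ or $(h,b)$&$b_2$&$a_2$&$a_3$&$a_4$&$b_4$&$\chi$&$c_4$&$c_2^2$&\\\hline
$C_2$&$1,\ 81$&8&36&0&0&90&108&90&480&\cite{KM}\\
&$3,\ 27$&8&36&13&0&64&82&166/3&712/3&new\\
&$9$&8&36&16&0&58&76&142/3&544/3&new\\\hline
$C_3$&$(1,1)$&7&0&12&0&92&108&100&540&$S(C_3^2)^{[2]}_{-\id}$\\
&$(3,3)$&11&0&15&0&126&150&140&500&$S(C_3)^{[2]}_{-\id}$\\
&$(9,9)$&23&0&0&0&276&324&324&828&$S^{[2]}$\\\hline
$C_6$&$(1,1),\ (81,9)$&8&28&12&0&74&92&70&320&$S(C_3^2\rtimes C_2)^{[2]}_{\id}$\\
&$(3,3),\ (27,9)$&10&28&12&0&94&116&94&328&$S(S_3)^{[2]}_{\id}$\\
&$(9,9)$&16&28&0&0&178&212&198&576&$S(C_2)^{[2]}_{\id}$\\
&$(9,3)$&8&28&20&0&58&76&146/3&512/3&$S(C_3^2\rtimes C_2)^{[2]}_{(\id,-\id)}$\\\hline
$BT_{24}$&$(1,1),\ (81,9)$&7&20&12&3&63&79&235/4&275&\\
&$(9,3)$&7&20&16&3&55&71&577/12&601/3&new
\end{tabular}
\end{table}

\begin{theorem}[Kummer sixfolds, \textit{cf.} Section~\ref{sec:sixfolds}]\label{thm:sixfolds}
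Let $X=\K_3(A)$ and $G\neq1$. Then $Y^{\reg}$ is simply connected if and only if $G$ is conjugate to $H\times\langle-1\rangle$ with $H\subseteq A[2]$. In that case put $h=|H|$ and $k=16/h$. Then $b_2(Y)=7+h$, and $Y$ is deformation equivalent to a Fujiki sixfold $S(A[2]/H)^{[3]}_{\id}$. Its singular locus consists of $a_2$ isolated points of type $\IC^6/{\pm1}$ and $s_2$ surfaces of general transversal type $\IC^4/{\pm1}$, where
\[
a_2=\frac{512(k-1)(k-2)}{3k^2},\qquad s_2=(k-1)\binom h2 .
\]
Thus $(a_2,s_2)=(140,0)$, $(112,7)$, $(64,18)$, $(0,28)$, $(0,0)$ for $h=1,2,4,8,16$.
\end{theorem}

The last three statements are proved in Section~\ref{sec:consequences}.

\begin{corollary}[Quotient singularities]\label{cor:quotient}
If $X=\K_n(A)$, then $Y$ has quotient singularities for every $G$.
\end{corollary}

\begin{corollary}[Eight deformation types]\label{cor:new}
The three rows marked ``new'' and the terminalizations of $S^{[2]}/G$ for $G=D_5$, $A_5$, $S_5$, $\mathrm{GL}_3(\IF_2)$, $A_6$ give eight distinct deformation types with simply connected regular locus. None occurs in \cite[Theorem 1.11]{Men}, and none of the last five comes from an induced quotient of $\K_2(A)$.
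\end{corollary}

\begin{theorem}[Smooth terminalizations]\label{thm:smooth}
Let $G\neq1$. Then $X/G$ has a crepant resolution, projective or not, if and only if, up to conjugation,
\begin{enumerate}
\item $X=S^{[2]}$ and $G\simeq C_2^4$, or
\item $X=\K_2(A)$ and $G=A^T\times\langle T\rangle\simeq C_3^3$ with $T$ linear of order $3$, or
\item $X=\K_3(A)$ and $G=A[2]\times\langle-1\rangle\simeq C_2^5$.
\end{enumerate}
In these cases $Y$ is a manifold of $\K3^{[n]}$ type.
\end{theorem}

These three examples were found by Fujiki \cite{Fuj83}, Kawatani \cite{Kaw} and Floccari \cite{Flo}. See \cite{FF} for recent work on the third.

\subsection{Comparison with earlier work}
There are three main simplifications.

First, \cite{BGMM} finds the singularities of the fourfolds case by case. The cases $G_\circ=C_2$ and $BT_{24}$ are handled through the configuration of fixed surfaces in $X$, the latter with the help of Xiao's tables. The remaining cases are read off from the computer-assisted list in \cite{Men}. We instead map $X/G$ birationally onto $B/W$, where $B$ is an abelian fourfold and $W=G_\circ\times S_3$ is one of four linear groups. The translations are absorbed into $B$. Only the $2$- and $3$-torsion points of $B$ matter, and counting them gives closed formulas. The sixfolds are treated by a similar count on the cube of a K3 surface.

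Second, \cite{BGMM} compares local and global terminalizations through Poisson deformations and Artin approximation. We choose ample divisors on the local models with matching coefficients, so that one sheaf of graded algebras defines all of them (Lemma~\ref{lem:gluing}).

Third, the proof in \cite{BGMM} of Theorem~\ref{thm:smooth} for $S^{[2]}$ combines Guan's bound on $b_2$ with the lists of H\"ohn--Mason and Xiao. Here a nonreduced subscheme shows at once that $G$ has exponent $2$ (Proposition~\ref{prop:K3smooth}).

Several other ingredients are borrowed. The orbit count in Section~\ref{sec:reflections} and the use of the reduced subscheme in Proposition~\ref{prop:K3smooth} come from \cite{BGMM}. The isogenies of Section~\ref{sec:birational} are variants of those in \cite[Section 12]{BGMM}, which go back in part to Kawatani and Menet. Counting torsion points to study torus quotients is classical; see \cite[Section 13]{Fuj83} and \cite[Section 6]{AW}. The arguments of Sections~\ref{sec:crepant} and~\ref{sec:pi1} are also known, and their sources are given there. Like \cite{BGMM}, we rely on the Bakker--Lehn theorem (Theorem~\ref{thm:BL}) and on the symplectic resolution for the binary tetrahedral group \cite{Bel,LS}.

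\subsection{Outline}
\begin{itemize}
\item Section~\ref{sec:general} contains general facts on symplectic quotients, including the gluing lemma.
\item Sections~\ref{sec:induced} and~\ref{sec:betti} determine the reflections and the topological invariants.
\item Section~\ref{sec:K3} treats Hilbert squares, and Section~\ref{sec:fourfolds} contains the count of torsion points.
\item Section~\ref{sec:birational} constructs the birational maps and treats the sixfolds. Section~\ref{sec:consequences} concludes.
\end{itemize}

\section{Notation}\label{sec:notation}

\begin{itemize}
\item Varieties are complex, and cohomology has rational coefficients unless otherwise stated. Fixed loci and stabilizers are written $Z^g$ or $\Fix(g)$, and $G_x$.
\item The groups $C_m$, $D_m$, $S_m$, $A_m$ are cyclic, dihedral of order $2m$, symmetric and alternating. The groups $Q_8$, $BD_{12}$, $BT_{24}\subset\SL_2(\IC)$ are the quaternion, binary dihedral and binary tetrahedral groups. We write $\mu_m$ for the $m$-th roots of unity and $\fh_m$ for the reflection representation of $S_m$, of dimension $m-1$.
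\item An induced symplectic automorphism of $\K_n(A)$ comes from a map $\tau_\alpha T\colon x\mapsto Tx+\alpha$, with $\alpha\in A[n+1]$ and $T$ linear of determinant $1$ on $T_0A=\IC^2$. We write $H\subseteq G$ for the subgroup of translations and $G_\circ=G/H$ for the group of linear parts.
\item The Hilbert--Chow morphism of $X$ is denoted by $\varepsilon$. It is a crepant resolution of $M/S_m$, where either $M=S^n$ and $m=n$, or $M=\{x\in A^{n+1}\mid\sum x_i=0\}$ and $m=n+1$; see \cite{Bea83}.
\item Let $J$ be a finite symplectic group of a K3 surface $S$, and let $\theta$ be an automorphism of $J$ with $\theta^2=\id$. The \emph{Fujiki variety} $S(J)^{[n]}_\theta$ is a terminalization of the quotient of $S^n$ by the group generated by $S_n$ and the maps $(g,\theta(g),\id,\dots,\id)$ for $g\in J$.
\end{itemize}

\section{Symplectic quotients and terminalizations}\label{sec:general}

In this section a finite group $\Gamma$ acts faithfully and symplectically on a smooth symplectic variety $(Z,\omega)$ of dimension $2n$. Terminalizations of $Z/\Gamma$ exist by \cite[Corollary 1.4.3]{BCHM}. In our applications the choice of one does not matter, by the following result.

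\begin{theorem}[{\cite[Theorem 6.16 and Corollary 6.17]{BL}}]\label{thm:BL}
Two birational projective $\IQ$-factorial terminal symplectic varieties with $h^1(\mathcal O)=0$ and $h^0(\Omega^{[2]})=1$ are locally trivial deformations of each other.
\end{theorem}

In particular they have the same singularities and the same topology. Every deformation of such a variety is locally trivial \cite{Nam06}.

\subsection{Crepant divisors}\label{sec:crepant}
The components of the fixed locus of a subgroup of $\Gamma$ are smooth and symplectic. Remove from $Z$ all those of codimension at least $4$, call the result $Z^\circ$, and put $U=Z^\circ/\Gamma$. The complement of $U$ in $Z/\Gamma$ is the \emph{dissident locus}. Locally $U$ is the product of a manifold with a du Val singularity. Hence it has a unique terminalization $Y^\circ\to U$, given by the minimal resolution of the du Val factor.

Let $p\colon Y\to Z/\Gamma$ be proper, birational and crepant, with $Y$ normal. Then $\omega$ induces a symplectic form $\omega_Y$ on $Y^{\reg}$ by \cite[Proposition 2.4]{Bea00}. The next lemma is the usual argument for semismallness; compare \cite{Kal}.

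\begin{lemma}\label{lem:rank}
If a subvariety $F\subseteq Y$ meets $Y^{\reg}$ and $\omega_Y$ has generic rank $r$ on $F$, then $\dim p(F)\geq r$.
\end{lemma}

\begin{proof}
Resolve the main component of $Y\times_{Z/\Gamma}Z$, and choose a subvariety $F'$ of the resolution that dominates $F$. The pullbacks of $\omega_Y$ and $\omega$ to the resolution agree over $Y^{\reg}$. So $\omega$ has rank $r$ on the image of $F'$ in $Z$, and this image is finite over $p(F)$.
\end{proof}

On a divisor the rank is $2n-2$, so every exceptional divisor of $p$ dominates the image of a mirror. Therefore
\begin{equation}\label{eq:codim}
Y\setminus p^{-1}(U)\ \text{ has codimension at least }2,
\end{equation}
and $Z/\Gamma$ is terminal if and only if $\Gamma$ contains no reflection.

Suppose that the pointwise stabilizer of each mirror has order $2$ or $3$. Then its nontrivial elements label the exceptional curves over a point of the mirror in $Z^\circ$. For order $3$, each of the two curves meets the strict transform of one eigenline of the normal space, and we label it by the element that acts on this line as $e^{2\pi i/3}$. The rule is $\Gamma$-equivariant. So the exceptional divisors of a terminalization correspond to the $\Gamma$-orbits of pairs formed by a reflection $g$ and a mirror of $g$. This is a case of the McKay correspondence \cite{IR}. We write $E_g$ for a divisor with label $g$.

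\subsection{Fundamental groups}\label{sec:pi1}
The proof of the first assertion below is that of \cite{Men,Yam}. The second assertion is Verbitsky's criterion \cite{Ver}, proved along the lines of \cite[Section 4]{Fu}.

\begin{proposition}\label{prop:pi1}
\begin{enumerate}
\item If $Z$ is simply connected and $Y$ is a terminalization of $Z/\Gamma$, then $\pi_1(Y^{\reg})$ is the quotient of $\Gamma$ by the subgroup generated by reflections.
\item If $Z/\Gamma$ has a crepant resolution, then every stabilizer $\Gamma_z$ is generated by elements acting as reflections on $T_zZ$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Resolving quotient singularities does not change the fundamental group \cite[Theorem 7.8]{Kol}. With \eqref{eq:codim} this gives $\pi_1(Y^{\reg})=\pi_1(p^{-1}(U))=\pi_1(U)$. Since $Z^\circ$ is simply connected, $\pi_1(U)$ is $\Gamma$ modulo the subgroup generated by the elements with a fixed point in $Z^\circ$, by \cite{Arm}. The nontrivial such elements are the reflections.

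(2) Apply the same argument to $\Gamma_z$ acting on a small ball around $z$. The quotient of the ball is contractible, so its preimage in the resolution is simply connected.
\end{proof}

\subsection{Gluing}

\begin{lemma}\label{lem:gluing}
Let $Z$ be projective, and let the pointwise stabilizer of each mirror have order $2$ or $3$. Give each reflection $g$ a rational weight $d(g)>0$ that depends only on its conjugacy class. Suppose that for every $z\in Z$ we have a terminalization $Y_z\to T_zZ/\Gamma_z$ with quotient singularities on which $-\sum d(g)E_g$ is relatively ample, the sum running over the exceptional divisors. Then $Z/\Gamma$ has a terminalization that is locally isomorphic to $Y_z$ over the image of each $z$. Every automorphism of $Z$ that normalizes $\Gamma$ and preserves $d$ acts on it.
\end{lemma}

\begin{proof}
Let $I_m\subseteq\mathcal O_{Z/\Gamma}$ be the ideal of functions vanishing to order at least $m\,d(g)$ along every divisor $E_g$. The same recipe defines ideals on $T_zZ/\Gamma_z$. By ampleness their direct sum is a finitely generated algebra whose Proj is $Y_z$. Linearizing the action at $z$ identifies the two sequences of ideals in an \'etale neighborhood. Hence $\bigoplus I_m$ is finitely generated, and $\Proj\bigoplus I_m$ is projective over $Z/\Gamma$ with local models $Y_z$. It is thus crepant and terminal, and it is $\IQ$-factorial because it has quotient singularities. An automorphism as in the statement preserves each $I_m$.
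\end{proof}

\section{Induced automorphisms}\label{sec:induced}

\subsection{Reflections}\label{sec:reflections}

\begin{proof}[Proof of Theorem~\ref{thm:reflections}]
Let $g$ have order $e>1$ on the surface, and suppose that it fixes a component $F\subseteq X$ of codimension at most $2$. Since $F$ is symplectic, Lemma~\ref{lem:rank} gives $\dim\varepsilon(F)\geq2n-2$. The points of $\varepsilon(F)$ are $g$-invariant cycles of degree $m$. All but finitely many orbits of $g$ on the surface have length $e$. Such a cycle therefore contains at most $m/e$ moving orbits, and $n-1\leq m/e$.

If $g$ is a translation, the condition that the cycle sums to zero removes two more dimensions. This gives $n\leq(n+1)/e$, which is impossible. Four cases remain, each with $n-1$ freely moving orbits:
\[
\begin{array}{c|c|c|c}
X&g&\text{general cycle}&\text{its sum in }A\\\hline
S^{[2]}&\text{involution}&\{x,gx\}&\\
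\K_2(A)&\tau_\alpha(-1)&\{x,gx,-\alpha\}&0\\
\K_2(A)&\tau_\alpha T,\ \ 1+T+T^2=0&\{x,gx,g^2x\}&T\alpha-\alpha\\
\K_3(A)&\tau_\alpha(-1)&\{x,gx,y,gy\}&2\alpha
\end{array}
\]
The sum must vanish. When it does, the general cycle is reduced and $g$-invariant, so the family gives a mirror, and this is the only mirror of $g$.

The pointwise stabilizer of a mirror embeds in $\SL_2(\IC)$ through the normal space. All its elements have order at most $3$, so it is $C_2$ or $C_3$. The singularities $A_1$ and $A_2$ are resolved by one blowup of the singular point. The theorem now follows from Section~\ref{sec:crepant}.
\end{proof}

\begin{remark}\label{rem:mirrors}
A mirror is smooth, projective and birational to $S/g$, $A/g$ or $\Sym^2(A/g)$. The surfaces $S/g$ and $A/g$ are birational to K3 surfaces, so every mirror is simply connected.
\end{remark}

\subsection{Groups acting on an abelian surface}
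The trace of $T\in G_\circ$ on $\IC^2$ is a real algebraic integer, and twice this number is the trace on $H_1(A,\IZ)$. So it is an integer, and $T$ has order $1$, $2$, $3$, $4$ or $6$. By Klein's list of finite subgroups of $\SL_2(\IC)$, a nontrivial $G_\circ$ is one of
\[
C_2,\quad C_3,\quad C_4,\quad C_6,\quad Q_8,\quad BD_{12},\quad BT_{24}.
\]
All of these occur \cite{Fuj88}. From now on $T$ denotes an element of order $3$ of $G_\circ$, if there is one. A \emph{plane} in $A[2]$ is a subgroup of order $4$.

\begin{lemma}\label{lem:torsion}
Let $H\subseteq A[3]$ be $G_\circ$-invariant, and put $h=|H|$, $b=|H^T|$ and $a=|(A[3]/H)^T|$.
\begin{enumerate}
\item The group $A^T$ equals $(1-T)A[3]$ and has order $9$. We have $a=9b/h$ and $b\leq h\leq b^2\leq81$.
\item If $G_\circ=BT_{24}$, then $h=b^2$. The elements of order $4$ all have the same fixed locus, a plane $P_0\subset A[2]$, and $G_\circ/{\pm1}$ acts simply transitively on $A[2]\setminus P_0$.
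\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $(1-T)^2=-3T$, the isogeny $1-T$ has degree $9$ and maps $A[3]$ onto its own kernel. The preimage of $H$ in $A[3]$ therefore has order $9b$, and $(1-T)H$ is a subgroup of $H^T$ of order $h/b$.

(2) The ring $\mathcal O\subseteq\End(A)$ generated by $BT_{24}$ is the ring of Hurwitz quaternions, and $\mathcal O/3\mathcal O\simeq M_2(\IF_3)$. So $H$ is a sum of copies of $\IF_3^2$, in each of which $T$ fixes exactly a line. An element $i$ of order $4$ satisfies $(1-i)^2=-2i$, so it fixes exactly a plane. The six elements $1-i$ differ by left multiplication by units of $\mathcal O$, so these planes coincide. Elements of order $3$ or $6$ fix no point of order $2$. Hence $G_\circ/{\pm1}$, of order $12$, acts freely on the other $12$ points.
\end{proof}

By (1), $T$ has two Jordan blocks of size $2$ on $A[3]$. Together with the proof of (2), this shows that all pairs $(h,b)$ in Table~\ref{table:main} occur.

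\begin{lemma}\label{lem:split}
If $X=\K_2(A)$ and $G$ contains a reflection, then $G$ is conjugate to $H\rtimes G_\circ$.
\end{lemma}

\begin{proof}
If $-1\in G_\circ$, a lift of it fixes a point of $A[3]$, and we move this point to the origin. Then $-1\in G$. The commutator of $-1$ with an element of $G$ with translation part $\beta$ is $\tau_{\pm2\beta}$, so $\beta\in H$. Otherwise $G_\circ=C_3$. A reflection $\tau_\alpha T$ then has $\alpha\in(1-T)A[3]$, so it also fixes a point of $A[3]$, which we again take as the origin.
\end{proof}

\section{Betti numbers and fundamental group of a terminalization}\label{sec:betti}

\subsection{General formulas}

\begin{proof}[Proof of Theorem~\ref{thm:topology}]
The fundamental group is given by Proposition~\ref{prop:pi1}. Each reflection has a single mirror, so $Y$ has $c$ exceptional divisors by Section~\ref{sec:crepant}. (The same count appears in \cite{Maz} in terms of normalizers and centralizers.)

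The only higher direct image of $\IQ$ under $Y^\circ\to U$ is in degree $2$. It is the permutation local system $\mathcal L$ of exceptional curves on the singular locus of $U$. The Leray spectral sequence gives
\[
0\to H^2(U)\to H^2(Y^\circ)\to H^0(\mathcal L)\to H^3(U)\to H^3(Y^\circ)\to H^1(\mathcal L).
\]
The classes of the $c$ exceptional divisors map to a basis of $H^0(\mathcal L)$, because the intersection matrices of $A_1$ and $A_2$ are definite. By Remark~\ref{rem:mirrors}, each component of the singular locus of $U$ has finite fundamental group, so $H^1(\mathcal L)=0$. Since $X\setminus X^\circ$ has codimension at least $4$, we have $H^i(U)=H^i(X)^G=H^i(X/G)$ for $i\leq3$. Thus
\[
H^2(Y^\circ)=H^2(X/G)\oplus\IQ^c,\qquad H^3(Y^\circ)=H^3(X/G).
\]
All these classes extend to $Y$, as $Y$ is $\IQ$-factorial. The singular locus of $Y$ has codimension at least $4$ by \cite[Corollary 1]{Nam01}. So for $i\leq3$ we have $IH^i(Y)=H^i(Y^{\reg})$, which injects into $H^i(Y^\circ)$ by \eqref{eq:codim}. Finally, $H^2(Y)$ injects into $IH^2(Y)$ because $Y$ has rational singularities. This proves the formulas for $b_2$ and $IH^3$.

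We have $c=N_2+2N_3-\epsilon$, where $\epsilon$ counts the classes of reflections of order $3$ that are conjugate to their inverse. Such a class requires $T$ to be conjugate to $T^{-1}$, which happens only for $G_\circ=BD_{12}$. In that case write $G=H\rtimes G_\circ$. Up to conjugation by $H$, the reflections $\tau_\alpha T$ are classified by the class of $\alpha$ in
\[
Q=H^T/(1-T)H .
\]
Let $j\in G_\circ$ have order $4$. Then $\tau_\alpha T$ is conjugate to its inverse if and only if $j\alpha=\pm\alpha$ in $Q$. As $j^2=-1$, this means $\alpha=0$ in $Q$. Hence $\epsilon=1$.
\end{proof}

\subsection{Explicit values}\label{sec:explicit}
By \cite{Bea83}, $H^2(X)$ is the sum of the second cohomology of the surface and an invariant line. Put $\rho=\dim H^2(X)^G$. If $G$ has no reflection, then $b_2(Y)=\rho$ and $\pi_1(Y^{\reg})=G$.

A symplectic automorphism $g$ of a K3 surface has order at most $8$. For orders $1,\dots,8$ the Euler number $\chi(S^g)$ is $24,8,6,4,4,2,3,2$; see \cite{Nik}. The Lefschetz formula gives
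\begin{equation}\label{eq:rho}
\rho=\frac1{|G|}\sum_{g\in G}\chi(S^g)-1 .
\end{equation}
For $S^{[2]}$ the reflections are the involutions, so both invariants depend only on the abstract group $G$.

In the Kummer case, the Hodge decomposition of $H^2(A,\IC)$ gives $\rho=3+\dim\End_{G_\circ}(\IC^2)$. This is $7$ if $G_\circ\subseteq\{\pm1\}$, it is $5$ for the other cyclic groups, and it is $4$ otherwise.

Let $X=\K_2(A)$ and $G=H\rtimes G_\circ$, and put $\kappa=|Q|=b^2/h$. If $-1\in G_\circ$, the involutions form one conjugacy class and generate $H\rtimes\langle-1\rangle$. The classes of reflections with linear part conjugate to $T$ are the orbits on $Q$ of the centralizer of $T$. There are $\kappa$ of them if $G_\circ=C_3$, and $(\kappa+1)/2$ otherwise. The elements of order $3$ form one class in $BD_{12}$, and two in $C_3$, $C_6$ and $BT_{24}$. We obtain
\begin{equation}\label{eq:K2table}
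\begin{array}{c|ccccccc}
G_\circ&C_2&C_3&C_4&C_6&Q_8&BD_{12}&BT_{24}\\\hline
b_2(Y)&8&5+2\kappa&6&7+\kappa&5&(11+\kappa)/2&7\\
\pi_1(Y^{\reg})&1&H/H^T&C_2&1&C_2^2&C_2&1
\end{array}
\end{equation}

Let $X=\K_3(A)$, and let $G$ contain a reflection. It fixes a point of $A[4]$, so after conjugation $-1\in G$. Put $H_2=H\cap A[2]$. The reflections are the $\tau_\alpha(-1)$ with $\alpha\in H_2$, and $N=H_2\times\langle-1\rangle$. An element $\tau_\beta g$ with $g$ linear conjugates $\tau_\alpha(-1)$ to $\tau_{g\alpha+2\beta}(-1)$. Hence $\pi_1(Y^{\reg})$ is the image of
\[
G\longrightarrow A[2]\rtimes(G_\circ/{\pm1}),\qquad\tau_\beta g\longmapsto(2\beta,\pm g),
\]
and $b_2(Y)-\rho$ is the number of orbits of this image on $H_2$.

In particular, we have found the groups and the second Betti numbers in Theorems~\ref{thm:fourfolds} and~\ref{thm:sixfolds}.

\section{Quotients of Hilbert squares of K3 surfaces}\label{sec:K3}

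A nonreduced point of $S^{[2]}$ is a pair $(x,\ell)$ with $\ell$ a line in $T_xS$. Near such a point, $S^{[2]}$ is $G_x$-equivariantly isomorphic to $\IC^2\times T^*\IP^1$. The stabilizer of $(x,\ell)$ is a finite subgroup of $\SL_2(\IC)$ that preserves a line. Therefore
\begin{equation}\label{eq:weights}
\text{the stabilizer of $(x,\ell)$ is some $\mu_e$, acting with weights }(\pm1,\pm2).
\end{equation}

\begin{proposition}\label{prop:K3smooth}
For $G\neq1$, the quotient $S^{[2]}/G$ has a crepant resolution if and only if $G\simeq C_2^4$. In that case it has a projective one.
\end{proposition}

\begin{proof}
Suppose that a crepant resolution exists, so that all stabilizers are generated by reflections (Proposition~\ref{prop:pi1}). Every $g\in G$ fixes some pair $(x,\ell)$, and the only possible reflection in \eqref{eq:weights} is $-1$. Thus $G$ has exponent $2$. It is then abelian, and the stabilizers of points of $S$ have order at most $2$. For an involution $g$, the group $G/\langle g\rangle$ therefore acts freely on the eight points of $S^g$. If two of these points $x,y$ lay in different orbits, the stabilizer of $\{x,y\}$ would be $\langle g\rangle$ acting as $-1$, which is excluded. Hence $|G|=16$.

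Conversely, let $G\simeq C_2^4$. The free action of $G/\langle g\rangle$ on $S^g$ is now transitive. If some $g\neq1$ fixes two distinct points $x$ and $y$, the stabilizer of $\{x,y\}$ is generated by two reflections that exchange $x$ and $y$ and have product $g$. The quotient is then locally a product of two $A_1$ singularities. Every other nontrivial stabilizer is generated by a single reflection. Apply Lemma~\ref{lem:gluing} to the minimal resolutions, with all weights equal to $1$.
\end{proof}

\section{Singularities in the case of Kummer fourfolds}\label{sec:fourfolds}

In this section $X=\K_2(A)$, and $G=H\rtimes G_\circ$ is as in Theorem~\ref{thm:fourfolds}.

\subsection{Local models}

\begin{definition}
For $1\leq r\leq3$, a linear action on $\IC^4$ has \emph{type} $(r,k)$ if it is the action of $\mu_{rk}$ with weights $(\pm1,\pm r)$. We call an action \emph{resolvable} if it has type $(r,1)$ or is one of the following:
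\[
C_2\times C_3,\ \ C_3\times C_3\ \text{ or }\ C_3\wr C_2\ \text{ on }\IC^2\oplus\IC^2,\qquad S_3\text{ on }\IC^2\otimes\fh_3,\qquad BT_{24}\text{ on }\Sym^3\IC^2 .
\]
\end{definition}

Comparing characters shows that $\Sym^3\IC^2\simeq\IC^2\otimes(\lambda\oplus\bar\lambda)$, where $\lambda$ is a character of $BT_{24}$ of order $3$. The quotient of this representation has a projective symplectic resolution, by \cite{Bel} or \cite[Theorem 2]{LS}.

\begin{proposition}\label{prop:model}
Suppose that every stabilizer of $G$ on $X$ is resolvable or of some type $(r,k)$. Then $X/G$ has a terminalization with $r$ singular points of type $\frac1k(1,-1,1,-1)$ over each orbit of type $(r,k)$ with $k>1$, and with no other singularity. If $G_\circ\neq BT_{24}$, the normalizer of $G$ acts on it.
\end{proposition}

\begin{proof}
Let $R_r$ be the minimal resolution of $\IC^2/\mu_r$. It is covered by $r$ affine planes, on each of which the diagonal torus of $\SL_2(\IC)$ has weights $\pm r$. For type $(r,k)$ we take the model $(R_r\times\IC^2)/\mu_k$, which has the stated singularities. For the other resolvable actions we take, in order, $R_2\times R_3$, $R_3\times R_3$, $R_3^{[2]}$, the Hilbert--Chow resolution, and one fixed projective symplectic resolution of $\Sym^3\IC^2/G_\circ$. Note that a stabilizer isomorphic to $BT_{24}$ maps isomorphically onto $G_\circ$, since it has no nontrivial normal $3$-subgroup.

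It remains to choose the weights in Lemma~\ref{lem:gluing}. Let $g$ be a reflection of order $3$. If $G_\circ\neq BT_{24}$, put $d(g)=1$. If $G_\circ=BT_{24}$, the fixed resolution has a $\IQ$-factorial base, so it carries a relatively ample divisor $-d_1E_T-d_2E_{T^{-1}}$ with $d_1,d_2>0$. Put $d(g)=d_1$ or $d_2$ according as the linear part of $g$ is conjugate to $T$ or $T^{-1}$.

In both cases $-d(g)E_g-d(g^{-1})E_{g^{-1}}$ is relatively ample on $R_3$. In the second case this is seen by restricting to a transversal slice. Give the involutions a small weight $\delta>0$. The only model that constrains $\delta$ is $R_3^{[2]}$. There our divisor is the pullback of a relatively ample divisor on $\Sym^2R_3$, minus $\delta$ times the Hilbert--Chow divisor, and it is relatively ample for small $\delta$.
\end{proof}

\subsection{Passing to an abelian fourfold}
Recall that $M=\{x\in A^3\mid x_1+x_2+x_3=0\}$. Embed $H$ diagonally in $M$ and put
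\[
B=M/H,\qquad W=G_\circ\times S_3,\qquad V=T_0B=\IC^2\otimes\fh_3 .
\]
The group $W$ acts on $B$ by group automorphisms, and $\varepsilon$ induces a birational morphism $X/G\to B/W$. We write $s\in S_3$ for any transposition and $\sigma\in S_3$ for a $3$-cycle.

\begin{lemma}\label{lem:fibers}
The $G$-orbits in $X$ over the image of a point $x\in B$ are as follows.
\begin{enumerate}
\item If $W_x$ contains no transposition of $S_3$, there is one orbit. Its stabilizer is $W_x$ acting on $V$.
\item Otherwise $W_x=L\times S_m$ with $L\subseteq G_\circ$ and $m=2$ or $3$. The orbits and their stabilizers are those of $L$ on the subschemes of $\IC^2$ of length $m$ supported at $0$. The actions on the tangent space of $X$ are
\begin{itemize}
\item cyclic with weights $(\pm1,\pm2)$, if $m=2$;
\item cyclic with weights $(\pm2,\pm3)$, if $m=3$ and the subscheme is curvilinear;
\item that of $L$ on $\Sym^3\IC^2$, at the square $\fm^2$ of the maximal ideal.
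\end{itemize}
For $m=3$, an element of order $4$ fixes exactly one curvilinear subscheme tangent to each of its eigenlines.
\end{enumerate}
\end{lemma}

\begin{proof}
As $H$ acts freely on $M$, the group $W_x$ is isomorphic to the stabilizer in $G\times S_3$ of a lift $\tilde x\in M$. A transposition leaves one coordinate in place, so it fixes $x$ only if it fixes $\tilde x$. In case (1) the coordinates of $\tilde x$ are therefore distinct, and $X$ is locally isomorphic to $M$. In case (2), $W_x\cap S_3=S_m$ is its own normalizer in $S_3$, so $W_x=L\times S_m$. Near the fiber, $X$ is $L$-equivariantly the Hilbert--Chow resolution of $V/S_m$.

The case $m=2$ is \eqref{eq:weights}. Let $m=3$. The stabilizer of a curvilinear subscheme preserves its tangent line, so it is diagonal in coordinates $u,v$ in which this line is $v=0$. The subscheme lies in the chart of ideals
\[
(u^3+pu+q,\ v-c_0-c_1u-c_2u^2),
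\]
where $c_0$ is determined by the vanishing of the center of mass. The coordinates $p,q,c_1,c_2$ have weights $2,3,-2,-3$, and none of these is divisible by $4$. Finally, the tangent space of $(\IC^2)^{[3]}$ at $\fm^2$ is $\Hom(\fm^2/\fm^3,\fm/\fm^2)\simeq\Sym^3\IC^2\oplus\IC^2$, and fixing the center of mass removes the last summand.
\end{proof}

\subsection{Counting torsion points}
We now run through the points $x\in B$. This will verify the hypothesis of Proposition~\ref{prop:model} and count the singular points at the same time.

The reflections in $W$ are its elements of the form $\pm s$ and $T\sigma^{\pm1}$. Every other nontrivial element has a power equal to $-1$, to $\sigma$ or to some $T$. Suppose that $x$ is fixed by none of these last elements. Then $W_x$ embeds in $S_3$, and its nontrivial elements are reflections. It cannot have order $6$, since $\pm s$ conjugates $T\sigma$ to $T\sigma^{-1}$ and the product of these two is $T^2$. So $W_x$ is trivial or generated by one reflection, and $x$ contributes no singularity.

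There remain the origin, the points of order $2$ when $-1\in G_\circ$, and the nonzero points fixed by $\sigma$ or by some $T$. The last have order $3$.

\subsubsection{The origin}
Here $L=G_\circ$ and $m=3$. The point $\fm^2$ has type $(1,2)$ for $C_2$ and type $(3,2)$ for $C_6$. It is resolvable for $C_3$ and $BT_{24}$. A cyclic group of order $2$, $3$ or $6$ with weights $(\pm2,\pm3)$ is resolvable, and one of order $4$ has type $(2,2)$. Order $4$ occurs only for $BT_{24}$, where the six eigenlines of the elements of order $4$ form a single orbit.

\subsubsection{Points of order $2$}
Since $h$ is odd, $B[2]=M[2]$, so this count does not depend on $H$. Up to permutation, a point of order $2$ is either $(v,v,0)$, or the triple of nonzero elements of one of the $35$ planes in $A[2]$.

For $(v,v,0)$ we have $m=2$, and $L$ is the stabilizer of $v$. Usually $L=\{\pm1\}$, which gives type $(2,1)$. By Lemma~\ref{lem:torsion}, the only exception is the single orbit with $G_\circ=BT_{24}$ and $v\in P_0$, where $L=Q_8$. The six eigenlines then form three $L$-orbits of type $(2,2)$.

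For a plane $P$, the group $W_x$ is the graph of the permutation action $L\to S_3$ of the stabilizer $L\subseteq G_\circ$ of $P$. An element $T$ makes $A[2]$ a $2$-dimensional $\IF_4$-vector space. So it preserves exactly five planes and acts on each as a $3$-cycle. If $L=\{\pm1\}$, the type is $(1,2)$. If $L=C_6$, then $W_x=\langle-T\sigma^{\pm1}\rangle$ has type $(3,2)$. For $C_2$ we get $35$ orbits of type $(1,2)$. For $C_6$ we get $5$ orbits of type $(3,2)$ and $30/3=10$ orbits of type $(1,2)$.

For $BT_{24}$, Lemma~\ref{lem:torsion} sorts the planes as $35=1+16+18$:
\begin{itemize}
\item The only invariant plane is $P_0$. There $W_x$ is $BT_{24}$ acting on $\IC^2\otimes(\lambda\oplus\bar\lambda)$, which is resolvable.
\item Each of the four subgroups of order $3$ preserves four further planes. Any two of these subgroups generate $BT_{24}$, so we get $16$ planes with $L=C_6$. They form $4$ orbits of type $(3,2)$.
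\item Each of the three subgroups $\langle i\rangle$ of order $4$ preserves the six planes spanned by $v$ and $iv$ with $v\notin P_0$. Such a plane has exactly two points outside $P_0$, so $L=\langle i\rangle$, and $W_x=\langle is\rangle$ has type $(1,4)$. These $18$ planes form $3$ orbits.
\end{itemize}

Adding the contributions of the origin, of the points $(v,v,0)$ and of the planes, in this order, we find
\begin{equation}\label{eq:a2}
\begin{array}{c|cccc}
G_\circ&C_2&C_3&C_6&BT_{24}\\\hline
a_2&1+0+35=36&0&3+0+25=28&2+6+12=20\\
a_4&0&0&0&3
\end{array}
\end{equation}
As we see next, the remaining points contribute only to $a_3$.

\subsubsection{Points of order $3$}
Let $x\neq0$ be fixed by $\sigma$ or by some $T$. It is not fixed by $-1$, which is the only possible involution in $G_\circ\times A_3$. So $W_x^+=W_x\cap(G_\circ\times A_3)$ is a $3$-group, namely $\langle\sigma\rangle$, $\langle T\rangle$ or $\langle T,\sigma\rangle$. It has index at most $2$ in $W_x$, and the involutions of $W_x$ have the form $\pm s$. Lemma~\ref{lem:fibers} gives the orbits over $x$:
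\[
\begin{array}{c|c|c|c}
W_x^+&W_x=W_x^+&W_x=\langle W_x^+,s\rangle&W_x=\langle W_x^+,-s\rangle\\\hline
\langle\sigma\rangle&\text{type }(1,3)&\text{free orbits}&S_3\\
\langle T\rangle&\text{type }(1,3)&\text{two of type }(1,3),\text{ the rest free}&\text{type }(2,3)\\
\langle T,\sigma\rangle&C_3\times C_3&\text{free or of type }(3,1)&C_3\wr C_2
\end{array}
\]
For the last row, note that $V$ is the direct sum of the fixed spaces of $T\sigma$ and $T\sigma^{-1}$, and that $-s$ exchanges them. The hypothesis of Proposition~\ref{prop:model} is now verified. Moreover, a $W$-orbit contributes $1$ to $a_3$ if its stabilizer is $\langle\sigma\rangle$ or $\langle T\rangle$, it contributes $2$ if its stabilizer is $\langle T,\pm s\rangle$, and it contributes nothing otherwise.

The fixed points of $\sigma$ on $B$ are the classes of the triples $(u,u+\eta,u-\eta)$ with $u\in A[3]$ and $\eta\in H$. Thus
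\begin{equation}\label{eq:Bsigma}
B^\sigma=(A[3]/H)\oplus H,\qquad s(u,\eta)=(u,-\eta),
\end{equation}
and $G_\circ$ acts on each summand. In particular, $B^\sigma\cap B^T$ has $ab$ points. An element $w\in W$ without eigenvalue $1$ has $|\det_V(1-w)|^2$ fixed points on $B$. This number is $81$ for $T$ and $9$ for $\pm sT$.

Suppose first that $-1\in G_\circ$. Let $t=0,1,4$ be the number of subgroups of order $3$ in $G_\circ=C_2,C_6,BT_{24}$. A point of order $3$ is fixed by at most one of them. By \eqref{eq:Bsigma}, the point $(u,\eta)$ has stabilizer $\langle\sigma\rangle$ exactly when $u\neq0$, $\eta\neq0$ and no $T$ fixes it. These points lie in orbits of length $2|G_\circ|$, and contribute
\begin{equation}\label{eq:a3sigma}
\frac{(h-1)(81/h-1)-t(a-1)(b-1)}{2|G_\circ|},
\end{equation}
where the second term of the numerator is absent if $t=0$.

If $t>0$, the subgroups $\langle T\rangle$ are conjugate, and the normalizer of one in $W$ is $C_6\times S_3$. So it remains to count the orbits of this normalizer on the $81-ab$ points of $B^T\setminus B^\sigma$. By \eqref{eq:Bsigma}, each $s$ fixes $9-a$ of these points and each $-s$ fixes $9-b$. No such point is fixed by two involutions. Hence $f=3(18-a-b)$ points have stabilizer $\langle T,\pm s\rangle$ and lie in orbits of length $6$, while the others lie in orbits of length $12$. They contribute
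\begin{equation}\label{eq:a3T}
\frac{81-ab-f}{12}+2\cdot\frac f6=\frac{243-ab-9a-9b}{12}.
\end{equation}
Thus $a_3$ is \eqref{eq:a3sigma} for $C_2$, and it is the sum of \eqref{eq:a3sigma} and \eqref{eq:a3T} for $C_6$ and $BT_{24}$.

Finally, let $G_\circ=C_3$, so that $b=h$ and $a=9$. The point $(u,\eta)$ has stabilizer $\langle\sigma\rangle$ exactly when $\eta\neq0$ and $Tu\neq u$. Since $9-a=0$, all points of $B^T\setminus B^\sigma$ have stabilizer $\langle T\rangle$. All these orbits have length $6$, so
\begin{equation}\label{eq:a3C3}
a_3=\frac{(h-1)(81/h-9)+(81-9h)}{6}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:fourfolds}\,(1)]
By Theorem~\ref{thm:BL} we may take $Y$ as in Proposition~\ref{prop:model}. Lemma~\ref{lem:torsion} gives the possible pairs $(h,b)$ and the value $a=9b/h$. Substituting them in \eqref{eq:K2table} and in \eqref{eq:a2}--\eqref{eq:a3C3} gives $b_2$, $a_2$, $a_3$ and $a_4$.

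There is a natural isomorphism $H^3(X)\simeq H^1(A)\oplus H^3(A)$ by \cite{GS}, and a nontrivial $G_\circ$ has no invariants there. As $Y$ has quotient singularities, $H^3(Y)=IH^3(Y)=0$, and $\chi=2+2b_2+b_4$. The other columns follow from three general identities for symplectic fourfolds with these singularities. They are the orbifold Salamon relation \cite[Proposition 3.6]{FM} and the orbifold Gauss--Bonnet and Riemann--Roch formulas \cite{Bla}:
\begin{gather*}
b_4+b_3=10b_2+46-\sum_k(k-1)a_k,\qquad c_4=\chi-\sum_k\Bigl(1-\frac1k\Bigr)a_k,\\
3=\chi(\mathcal O_Y)=\frac{3c_2^2-c_4}{720}+\frac{a_2}{32}+\frac{2a_3}{27}+\frac{9a_4}{64}.\qedhere
\end{gather*}
\end{proof}

\section{Birational orbifolds}\label{sec:birational}

By Theorem~\ref{thm:BL}, a deformation equivalence follows once the two quotients are shown to be birational.

\subsection{Dimension 4}\label{sec:birational4}

\begin{proof}[Proof of Theorem~\ref{thm:fourfolds}\,(2)]
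Consider the homomorphism
\[
\varphi\colon A^2\to M,\qquad\varphi(u,v)=(u+v,\ Tu+T^2v,\ T^2u+Tv).
\]
It carries $(T,T)$ to $T$, $(T,T^2)$ to a $3$-cycle, and the exchange of factors to a transposition. The last two coordinates of $\varphi(u,v)$ agree if and only if $u-v\in A^T$, and they then equal $u-2v$. Hence $\varphi$ is an isogeny, and
\[
\varphi^{-1}(H)=\{(u,v)\in A[3]^2\mid u+v\in H,\ u-v\in A^T\}=\{(\eta+\pi,\eta-\pi)\mid\eta\in H,\ \pi\in A^T\}.
\]
This group contains $H^T\times H^T$. Put $A'=A/H^T$ and $J=(H/H^T)\oplus(A^T/H^T)\subset A'$, and let $\theta=(\id,-\id)$ act on $J$. Then
\[
B\simeq(A'\times A')/\{(j,\theta j)\mid j\in J\}.
\]
Since $(1-T)H\subseteq H^T$, the translations in $J$ commute with $T$ on $A'$. So $J$ and $-1$ act on the K3 surface $S$ that resolves $A'/T$. Dividing first by $\langle T\rangle\times\langle T\rangle$, we see that $B/W$ is birational to $S(J)^{[2]}_\theta$ for $G_\circ=C_3$, and to $S(J\rtimes\langle-1\rangle)^{[2]}_\theta$ for $G_\circ=C_6$, with $\theta$ fixing $-1$. The two summands of $J$ have orders $h/b$ and $9/b$. For $C_6$, conjugation by $(x,y)\mapsto(x,-y)$ changes the sign of $\theta$ on $J$. This gives the last column of Table~\ref{table:main}.
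\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fourfolds}\,(3)]
The isogeny $\psi(x,y,z)=(y-z,z-x,x-y)$ of $M$ commutes with $G_\circ$ and $\sigma$, and it anticommutes with the transpositions. So it normalizes $W$ when $-1\in G_\circ$. The group $\psi^{-1}(H)$ consists of the triples $(u,u+\eta,u-\eta)$ with $u\in A[3]$ and $\eta\in H$. It is generated by $M\cap H^3$ and the diagonal $A[3]$. Therefore $M/\psi^{-1}(H)$ is the abelian fourfold attached to $(A/H,A[3]/H)$, and $\psi$ identifies its quotient by $W$ with $B/W$.
\end{proof}

\subsection{Dimension 6}\label{sec:sixfolds}

\begin{proof}[Proof of Theorem~\ref{thm:sixfolds}]
The groups and $b_2$ were found in Section~\ref{sec:explicit}. Now $M\subset A^4$. The isogeny
\begin{equation}\label{eq:isogeny6}
A^3\to M,\qquad(u,v,w)\mapsto(u+v+w,\ u-v-w,\ -u+v-w,\ -u-v+w)
\end{equation}
carries $\{\pm1\}^3\rtimes S_3$ onto $\langle-1\rangle\times S_4$. The preimage of the diagonal $H$ is $\{(u,v,w)\in A[2]^3\mid u+v+w\in H\}$, which contains $H^3$. Let $S$ be the Kummer surface of $A/H$. The group $J=A[2]/H$, of order $k$, acts on it by translations. Then $X/G$ is birational to $S^3/\Gamma$, where
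\[
\Gamma=\{(\alpha,\beta,\gamma)\in J^3\mid\alpha+\beta+\gamma=0\}\rtimes S_3 .
\]
This is the quotient defining $S(J)^{[3]}_{\id}$, and it remains to terminalize it.

A stabilizer $J_x$ has order at most $2$. Each nonzero element of $J$ has eight fixed points, which form $16/k=h$ orbits. After moving a point of $S^3$ by $\Gamma$, we may assume that any two coordinates in the same $J$-orbit are equal. There are three cases.
\begin{enumerate}
\item \emph{The point is $(x,x,x)$.} The stabilizer is $S_3$ acting on $\IC^2\oplus(\IC^2\otimes\fh_3)$, or $C_2^2\rtimes S_3=S_4$ acting on $\IC^2\otimes\fh_4$. We take the Hilbert--Chow resolution.
\item \emph{The point is $(x,x,y)$ with $y\notin Jx$.} Unless $J_x=J_y\neq0$, the stabilizer is generated by one reflection or by two commuting ones, and we take $R_2\times\IC^4$ or $R_2\times R_2\times\IC^2$. If $J_x=J_y=\langle\alpha\rangle$, there is one more generator $(0,\alpha,\alpha)$. It acts on $R_2\times R_2\times\IC^2$ by $(p,q,w)\mapsto(q,p,-w)$, and we take the quotient. This is singular exactly along the strict transform of $S\times\{x\}\times\{y\}$.
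\item \emph{The point is $(x,y,z)$ with three distinct orbits.} The stabilizer lies in $J^3$ and contains no reflection, so the quotient is already terminal. A nontrivial element with a zero entry fixes, up to permutation, a surface $S\times\{y\}\times\{z\}$ with $J_y=J_z$. If an element has no zero entry, then $J_x$, $J_y$, $J_z$ are distinct and the stabilizer is $\{\pm1\}$.
\end{enumerate}
On each model, minus the sum of the exceptional divisors is relatively ample. So Lemma~\ref{lem:gluing} applies with all weights equal to $1$.

The singular surfaces correspond to the choice of a nonzero $\alpha\in J$ and of two distinct $J$-orbits in $\Fix(\alpha)$. This gives $s_2=(k-1)\binom h2$. There are $(k-1)(k-2)$ triples of nonzero elements of $J$ with sum zero. Each fixes $8^3$ points, and these points lie in orbits of length $|\Gamma|/2=3k^2$. This gives $a_2$.
\end{proof}

\section{Quotient singularities, deformation types and smoothness}\label{sec:consequences}

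\begin{proof}[Proof of Corollary~\ref{cor:quotient}]
If $N=1$, then $Y=X/G$. Otherwise let $Y_N$ be the model with quotient singularities built for $N$ in Section~\ref{sec:fourfolds} or~\ref{sec:sixfolds}. We claim that $G/N$ acts on it.

For $n=2$ this follows from Proposition~\ref{prop:model}, unless $N_\circ=BT_{24}$, in which case $G=N$ by \eqref{eq:K2table}. For $n=3$ write $N=H_2\times\langle-1\rangle$. An element $\tau_\beta g\in G$ lifts along \eqref{eq:isogeny6} to the diagonal action of $\tau_{-\beta}g$. As it normalizes $N$, we have $g(H_2)=H_2$ and $2\beta\in H_2$. So it acts on the Kummer surface $S$ of $A/H_2$ and normalizes $\Gamma$, and the claim follows from Lemma~\ref{lem:gluing}.

The variety $Y''=Y_N/(G/N)$ has quotient singularities, because an action on a quotient germ lifts to its smooth universal quasi-\'etale cover. Let $Y'$ be the normalization of $Y$ in the function field of $X/N$. It is \'etale over $Y^{\reg}$ by Proposition~\ref{prop:pi1}, so it is terminal with trivial canonical class. The equivariant birational map $Y'\dashrightarrow Y_N$ is therefore an isomorphism in codimension $1$, and so is $Y\dashrightarrow Y''$. Hence $Y''$ has trivial canonical class and is terminal. Apply Theorem~\ref{thm:BL} to $Y$ and $Y''$.
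\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:new}]
The three rows have different singularities, with $a_3=13$ or $16$. These values of $a_3$ do not appear in \cite[Theorem 1.11]{Men}.

The five groups act symplectically on projective K3 surfaces \cite{Muk}, and they are generated by involutions. Each has a maximal cyclic subgroup of order $e=5$ or $7$. By \eqref{eq:weights}, $S^{[2]}/G$ has an isolated singularity with local fundamental group $\mu_e$, and this persists in $Y$. No such singularity appears in Table~\ref{table:main} or in \cite[Theorem 1.11]{Men}. The other nontrivial quotients of $\K_2(A)$ are excluded by $\pi_1(Y^{\reg})$.

To tell the five apart we use Menet's argument with the Fujiki relation. A class $\alpha\in H^2(X)^G$ satisfies $\int_Y\alpha^4=3q_X(\alpha)^2/|G|$, where $q_X$ is the Beauville--Bogomolov form. On $H^2(Y)$ the fourth power is a constant multiple of the square of a rational quadratic form \cite[Section 5]{BL}. So $|G|$ modulo squares is a deformation invariant. This separates all pairs except $D_5$ and $A_6$, for which \eqref{eq:rho} and Theorem~\ref{thm:topology} give $b_2=8$ and $b_2=5$.
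\end{proof}

\begin{remark}
The label ``new'' is that of \cite{BGMM} and refers to the comparison above. According to \cite[Table 2]{Yam}, one of Fujiki's torus quotients also has $a_2=36$ and $a_3=16$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Suppose that $X/G$ has a crepant resolution. Every $g\in G$ has a fixed point, since its holomorphic Lefschetz number is $n+1$. By Proposition~\ref{prop:pi1}\,(2), $G$ is generated by reflections, so $X$ is $S^{[2]}$, $\K_2(A)$ or $\K_3(A)$.

The first case is Proposition~\ref{prop:K3smooth}. In the second, a stabilizer of type $(r,k)$ with $k>1$ is not generated by reflections. So all $a_k$ vanish, and Table~\ref{table:main} leaves only $G=A^T\times\langle T\rangle$. In the third, $G=H\times\langle-1\rangle$. If $H\neq A[2]$, choose a plane $P\not\subseteq H$ and regard it as a reduced subscheme in $\K_3(A)$. Its stabilizer is $(H\cap P)\times\langle-1\rangle$. The reflections whose mirror passes through $P$ are the $\tau_\alpha(-1)$ with $0\neq\alpha\in H\cap P$. There is at most one, and it does not generate the stabilizer. Hence $H=A[2]$.

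Conversely, in cases (2) and (3) the group $J$ of Section~\ref{sec:birational} is trivial. So $Y$ is birational to $S^{[2]}$ or $S^{[3]}$, and Theorem~\ref{thm:BL} applies. In case (1), $Y$ is smooth by Proposition~\ref{prop:K3smooth} and Theorem~\ref{thm:BL}. It is then Fujiki's example, the crepant resolution of $S^2/(C_2^4\times S_2)$, which is of $\K3^{[2]}$ type by \cite[Proposition 14.5]{Fuj83}.
\end{proof}

\end{document}
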